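\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Str}{\mathcal{P}^{\ell}(\mu)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Tautological classes on strata of differentials.\\
Vanishing theorem and complete subvarieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
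We study the powers of the tautological class $\eta$ on the projectivized strata of $\ell$-differentials of genus $g$, and the complete subvarieties of these strata.

Chen and Larson conjectured that $\eta^{\lfloor g/3\rfloor+1}=0$, and verified this by computer for holomorphic abelian differentials with $g\le 30$. We prove their conjecture for all strata of holomorphic $\ell$-differentials with $g\ge 30$. Hence it holds for every stratum of holomorphic abelian differentials, which determines the tautological ring when there are at least $4g/3$ simple zeros. We also show that the conjecture fails for infinitely many strata with poles.

Finally, we combine the Riemann--Roch--Grothendieck theorem with the positivity of the Hodge bundle to prove that a complete subvariety of any stratum has dimension less than $14\sqrt g$. The bounds previously known for all strata were linear in $g$.

\tableofcontents

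\section{Introduction}

This article is concerned with two questions on strata of differentials: in which degree the tautological ring vanishes, and how large a complete subvariety can be.

Fix $g\ge2$, $\ell\ge1$, and integers $\mu=(m_1,\dots,m_n)$ with sum $\ell(2g-2)$. The projectivized stratum of $\ell$-differentials of type $\mu$ is the smooth substack
\[
\Str:=\Big\{(C,p_1,\dots,p_n):\ \textstyle\sum m_ip_i\sim \ell K_C\Big\}\subset\M_{g,n}.
\]
It carries a line bundle $\mathcal L$, whose fiber is spanned by an $\ell$-differential with divisor $\sum m_ip_i$. We put $\eta:=c_1(\mathcal L)$. The \emph{tautological ring} $R^*(\Str)$ is the subring of the rational Chow ring generated by $\eta$ and by the $\psi$ and $\kappa$ classes. By a theorem of Chen \cite{ChenTaut}, the class $\eta$ alone generates it if no $m_i$ equals $-\ell$. The ring is then determined by the first power of $\eta$ which vanishes.

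Chen--Larson \cite[Theorem 1.1]{CL} proved that $\eta^{\lfloor g/3\rfloor}\neq0$ when there are sufficiently many simple zeros. In \cite[Conjecture 1.4]{CL}, they conjectured that whenever $m_i\ne-\ell$ for all $i$, we have
\begin{equation}\label{eq_conj}
\eta^{\lfloor g/3\rfloor+1}=0\quad\text{in }R^*(\Str).
\end{equation}
For holomorphic abelian differentials, they reduced (\ref{eq_conj}) to the non-vanishing of a coefficient of a power series depending on $\mu$. They checked this by computer for all positive partitions with $g\le30$, see \cite[Theorem 1.5]{CL}. We treat all the remaining genera.

\begin{main}[Vanishing theorem]\label{thm_van}
Suppose that $g\ge30$, $\ell\geq 1$ and $m_i\ge0$ for all $i$. Then (\ref{eq_conj}) holds.
\end{main}

Together with \cite[Theorems 1.1, 1.5]{CL}, this gives

\begin{cor}\label{cor_ring}
For every $g\ge2$ and every positive partition $\mu$ of $2g-2$, the identity (\ref{eq_conj}) holds on $\mathcal P^1(\mu)$. If at least $4g/3$ parts of $\mu$ are equal to $1$, then
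\[
R^*(\mathcal P^1(\mu))=\QQ[\eta]/\big(\eta^{\lfloor g/3\rfloor+1}\big).
\]
\end{cor}

\begin{rem}
a) The proof of Theorem \ref{thm_van} uses no computer. Corollary \ref{cor_ring} relies on the computation of \cite{CL} for $g<30$ only.

b) As in \cite{CL}, we restrict a relation of lowest degree from $\M_g$ to the stratum. Our contribution is to show that the resulting coefficient never vanishes. We write it as an oscillating integral attached to a positive measure, and estimate this integral uniformly in $\ell$ and $\mu$.
\end{rem}

The absence of poles in Theorem \ref{thm_van} matters, since the conjecture is false as stated.

\begin{main}[Counterexamples]\label{thm_counter}
Let $g=2$ and $\ell\ge2$. Let $\mu$ consist of $(2\ell+1)(\ell-1)$ parts equal to $-1$ and $(2\ell-1)(\ell+1)$ parts equal to $1$. Then $\eta\neq0$ in $R^1(\Str)$, so (\ref{eq_conj}) fails.
\end{main}

\begin{rem}
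The first example is the stratum of quadratic differentials with nine simple zeros and five simple poles. We do not decide (\ref{eq_conj}) for the other strata with poles, nor for holomorphic strata with $\ell\ge2$ and $g<30$.
\end{rem}

Now let us turn to complete subvarieties. Harris \cite[p.~413]{Harris} asked whether the locus $\mathcal P^1(2g-2)$ of subcanonical points contains complete families; see Chen--Yu \cite[\S6.2]{CY} for the same question on other strata. Chen \cite{ChenAff} showed that there are no complete curves if some $m_i\le-\ell$. Gendron \cite{Gendron} showed that there are none in the unprojectivized strata of abelian differentials. Recently, Mullane \cite{Mullane} used the semipositivity of the Hodge bundle to exclude complete curves from the projectivized holomorphic abelian strata of genus $g\le5$, and from seven strata of genus $6$.

For an arbitrary stratum, the theorem of Diaz \cite{Diaz} bounds the dimension of a complete subvariety by $g-1$. Since $\eta$ is ample, (\ref{eq_conj}) improves this to $\lfloor g/3\rfloor$ wherever it holds. By Corollary \ref{cor_ring}, the vanishing of a power of $\eta$ cannot give more in general. Nevertheless, the dimension is of a smaller order of magnitude.

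\begin{main}[Dimension theorem]\label{thm_dim}
For all $g\ge2$, $\ell\ge1$ and $\mu$, every complete subvariety of $\Str$ has dimension less than $14\sqrt g$.
\end{main}

\begin{rem}
a) As far as we know, this is the first sublinear bound, even for subcanonical points. We have not optimized the constant. Theorem \ref{thm_dim} does not decide whether complete \emph{curves} exist, and this question remains open.

b) The idea of comparing the tautological relations with the positivity of the Hodge bundle is used in degree one by Mullane \cite{Mullane}. We apply it in degrees of order $\sqrt g$, where the factorial growth of the Bernoulli numbers in Mumford's formula becomes incompatible with the Fulton--Lazarsfeld inequalities.
\end{rem}

The article is organized as follows. Section 2 collects the facts we need on tautological classes and positivity. In Section 3, we represent the Faber--Zagier series by positive measures and prove Theorem \ref{thm_van}. Theorems \ref{thm_counter} and \ref{thm_dim} are proved in Sections 4 and 5.

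\medskip
\noindent\textbf{Notation.} We work over $\mathbb C$, and Chow rings have rational coefficients. We write $[\tau^j]f$ for the coefficient of $\tau^j$ in a power series $f$. Throughout,
\[
h:=\eta/\ell,\qquad a_i:=1+m_i/\ell,\qquad q:=\lfloor g/3\rfloor,\qquad d:=q+1.
\]

\section{Tautological classes and related notions}

In Section 2.1, we express the tautological classes of a stratum through $h$. In Section 2.2, we state the two Faber--Zagier relations which we use. In Section 2.3, we state Mumford's formula and some positivity theorems.

\subsection{Tautological classes on a stratum}

Let $\pi$ be the universal curve over $\M_{g,n}$, let $\Sigma_1,\dots,\Sigma_n$ be its disjoint sections, and let $K:=c_1(\omega_\pi)$. We put $\psi_i:=K|_{\Sigma_i}$ and $\kappa_j:=\pi_*K^{j+1}$. With this convention, $\kappa_j$ is pulled back from $\M_g$. If no $a_i$ is zero, we define
\[
k_j:=\sum_{i=1}^n\big(a_i-a_i^{-j}\big).
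\]
In particular, $k_{-1}=0$ and $k_0=2g-2$.

\begin{lem}[{Chen \cite[Proposition 2.1]{ChenTaut}}]\label{lem_taut}
On $\Str$, we have $a_i\psi_i=h$ and $\kappa_1+\sum\psi_i=(2g-2+n)h$. If no $a_i$ is zero, then $\kappa_j=k_jh^j$ for $j\ge0$.
\end{lem}

\begin{proof}
By the definition of $\mathcal L$, we have $K=\pi^*h+\sum(a_i-1)\Sigma_i$. Restriction to $\Sigma_i$ gives $a_i\psi_i=h$. Multiplying by $K^j$ and pushing forward gives $\kappa_j=h\kappa_{j-1}+\sum(a_i-1)\psi_i^j$. The other two identities follow.
\end{proof}

If all $a_i$ are positive, then $k_j$ is a concave function of $j\in\mathbb R$. As $k_{-1}=0$, we get
\begin{equation}\label{eq_kj}
k_j\le(j+1)k_0\qquad\text{for }j\ge0.
\end{equation}

\subsection{The Faber--Zagier relations}

We consider the formal power series
\[
A(\tau):=\sum_{j\ge0}\frac{(6j)!}{(3j)!(2j)!}\Big(\frac{\tau}{432}\Big)^j,\qquad
B(\tau):=\sum_{j\ge0}\frac{1+6j}{1-6j}\,\frac{(6j)!}{(3j)!(2j)!}\Big(\frac{\tau}{432}\Big)^j,
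\]
and $R:=B/A$. Their first terms give
\begin{equation}\label{eq_first}
\log A=\tfrac5{36}\tau+\tfrac5{36}\tau^2+\cdots,\qquad
\log B=-\tfrac7{36}\tau-\tfrac7{36}\tau^2+\cdots.
\end{equation}
The coefficients of $A$ satisfy $jA_j=(j-\frac16)(j-\frac56)A_{j-1}$, from which we obtain
\begin{equation}\label{eq_R}
R=1-\frac\tau3-2\tau^2\frac{A'}A.
\end{equation}
For $f=\sum f_j\tau^j$, we write $\{f\}:=\sum f_j\kappa_j\tau^j$. The next statement consists of the cases $\sigma=\emptyset$ and $\sigma=(1)$ of \cite[Theorem 1]{PP}, after rescaling the variable.

\begin{thm}[Pandharipande--Pixton]\label{thm_FZ}
The following relations hold in the Chow ring of $\M_g$.

a) If $3r>g-1$ and $g\equiv r+1\pmod 2$, then $[\tau^r]\exp(-\{\log A\})=0$.

b) If $3r>g$ and $g\equiv r\pmod2$, then $[\tau^r]\big(\exp(-\{\log A\})\cdot\{R\}\big)=0$.
\end{thm}

\subsection{The Hodge bundle and positivity}

Let $\EE:=\pi_*\omega_\pi$. Mumford \cite[\S5]{Mumford} deduced from the Riemann--Roch--Grothendieck theorem that, for families of smooth curves,
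\begin{equation}\label{eq_mumford}
c(\EE)=\exp\bigg(\sum_{j\text{ odd}}(-1)^{(j-1)/2}\,\frac{\zeta(j+1)\,(j-1)!}{\pi\,(2\pi)^j}\,\kappa_j\bigg)
=\exp\Big(\frac{\kappa_1}{12}-\frac{\kappa_3}{360}+\cdots\Big).
\end{equation}
Here the Bernoulli numbers are written through the Riemann zeta function.

\begin{thm}\label{thm_pos}
Consider a family of smooth $n$-pointed curves of genus $g\ge2$ over a smooth projective variety $Y$.

a) (Arakelov \cite{Arakelov}) The class $K$ is nef. In particular, the classes $\psi_i$ are nef.

b) (Cornalba \cite{Cornalba}) The class $\kappa_1+\sum\psi_i$ is pulled back from an ample $\QQ$-divisor on the coarse moduli space of stable $n$-pointed curves.

c) (Fujita \cite{Fujita}) The vector bundle $\EE$ is nef.

d) (Fulton--Lazarsfeld \cite{FL}, cf.\ \cite[\S8.3]{Laz}) If $E$ is a nef vector bundle on $Y$ and $p\ge r\ge0$, then $c_p(E)c_r(E)-c_{p+1}(E)c_{r-1}(E)$ has nonnegative degree on every subvariety of dimension $p+r$. Here $c_{-1}:=0$.
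\end{thm}

\section{Airy functions and moments: a proof of Theorem \ref{thm_van}}

In this section, we suppose that $m_i\geq 0$, i.e.\ $a_i\ge1$, for all $i$. In Section 3.1, we reduce Theorem \ref{thm_van} to the sign of a coefficient. In Section 3.2, we express this coefficient as an integral. In Section 3.3, we estimate the integral.

\subsection{Restriction of the relations to a stratum}

We define
\[
F(\tau):=\prod_{i=1}^n A(\tau/a_i)\,A(\tau)^{-a_i}.
\]
The following lemma is a version of the reduction made in \cite{CL}.

\begin{lem}\label{lem_red}
If $g\not\equiv1\pmod3$, then $([\tau^d]F)\cdot h^d=0$. If $g\equiv1\pmod3$, then
\[
\Big(\sum_{i=1}^n(a_i-1)\,[\tau^d]\big(F(\tau)R(\tau/a_i)\big)\Big)\cdot h^d=0.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem_taut}, on the stratum we have $\{f\}=\sum_i\big(a_if(h\tau)-f(h\tau/a_i)\big)$. Thus $\exp(-\{\log A\})=F(h\tau)$. For $g=3q$ and $g=3q+2$, we apply Theorem \ref{thm_FZ}a) with $r=d$.

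For $g=3q+1$, we apply Theorem \ref{thm_FZ}b) with $r=d$. By (\ref{eq_R}), we have
\[
\sum_i\big(a_iR(\tau)-R(\tau/a_i)\big)=\sum_i(a_i-1)R(\tau/a_i)+2\tau^2\frac{F'}F-\frac{k_0}3\tau.
\]
After multiplication by $F$, the last two terms contribute $(2q-k_0/3)\,[\tau^q]F$ to the coefficient of $\tau^d$. This is zero, since $k_0=6q$.
\end{proof}

\subsection{An integral representation}

By a \emph{measure}, we mean a nonzero finite positive measure $\nu$ on $(0,\infty)$ with a continuous density and with finite moments of all orders. We denote its mass by $|\nu|$. For $s>0$ and $y\in\mathbb C\setminus(-\infty,0]$, we put
\begin{align*}
T_\nu(s)&:=\nu\big((s,\infty)\big), & U_\nu(s)&:=\int\log|1-\sigma/s|\,d\nu(\sigma),\\
G_\nu(y)&:=\exp\int\log(1+\sigma/y)\,d\nu(\sigma), &
\widehat G_\nu(\tau)&:=\exp\Big(-\sum_{j\ge1}\frac{\tau^j}j\int\sigma^jd\nu(\sigma)\Big).
\end{align*}
The formal series $\widehat G_\nu(-1/y)$ is the asymptotic expansion of $G_\nu(y)$ as $y\to+\infty$. On the upper side of the cut, we have
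\begin{equation}\label{eq_bdry}
G_\nu(-s+i0)=\exp\big(U_\nu(s)-i\pi T_\nu(s)\big).
\end{equation}
Jensen's inequality gives
\begin{equation}\label{eq_jensen}
e^{U_\nu(s)}\le s^{-|\nu|}\Big(\frac1{|\nu|}\int(s-\sigma)^2d\nu(\sigma)\Big)^{|\nu|/2}.
\end{equation}

The link between $A$, $B$ and the Airy function is well known, see \cite{BJP}. Stieltjes representations of the following type are classical for Bessel functions, cf.\ Ismail \cite{Ismail}. We give a proof, as we need explicit bounds.

\begin{lem}\label{lem_airy}
There are measures $\nu_A,\nu_B$ of mass $1/6$ such that $A=1/\widehat G_{\nu_A}$ and $B=\widehat G_{\nu_B}$. They have the following properties.

a) For $\nu=\nu_A,\nu_B$, the function $G_\nu$ extends continuously and without zeros to both sides of the cut $(-\infty,0)$. Uniformly for $|\arg y|\le\pi$, it has the asymptotic expansion $\widehat G_\nu(-1/y)$ as $y\to\infty$, and $y^{1/6}G_\nu(y)$ has a nonzero limit as $y\to0$.

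b) The density $\rho$ of $\nu_A$ is decreasing, and $\rho(s)\le e^{-s}/(2\pi)$ for $s\ge1$.

c) For $s>0$, we have $\pi T_{\nu_A}(s)\ge\frac12\exp\big(-s-\frac5{36s}+U_{\nu_A}(s)\big)$.
\end{lem}

\begin{proof}
All the facts on Airy functions used here are in \cite[\S\S9.2, 9.7, 9.9]{DLMF}. For $|\arg y|\le\pi$, we put $\xi:=(3y/4)^{2/3}$ and
\[
\cA(y):=2\sqrt\pi\,\xi^{1/4}e^{y/2}\Ai(\xi),\qquad
\cB(y):=-2\sqrt\pi\,\xi^{-1/4}e^{y/2}\Ai'(\xi).
\]
We have $|\arg\xi|\le2\pi/3$, while the zeros of $\Ai$ and $\Ai'$ are negative. So $\cA$ and $\cB$ have no zeros. Their asymptotic expansions at infinity are $A(-1/y)$ and $B(-1/y)$, uniformly in $\arg y$. Near zero, they are asymptotic to nonzero multiples of $y^{1/6}$ and $y^{-1/6}$.

For $s>0$, we put $z:=(3s/4)^{2/3}$. The connection formula for $\Ai(ze^{2\pi i/3})$ gives
\begin{equation}\label{eq_cut}
\begin{aligned}
\cA(-s+i0)&=\sqrt\pi\,z^{1/4}e^{-s/2}\big(\Bi(z)+i\Ai(z)\big),\\
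\cB(-s+i0)&=\sqrt\pi\,z^{-1/4}e^{-s/2}\big(\Bi'(z)+i\Ai'(z)\big).
\end{aligned}
\end{equation}
Let $\theta_A:=\arctan(\Ai/\Bi)$ and $\theta_B:=\arctan(-\Ai'/\Bi')$. Both equal $\pi/6$ at $z=0$ and are $O(e^{-s})$ at infinity. From $\Ai\Bi'-\Ai'\Bi=1/\pi$ and the Airy equation, we get
\[
\frac{d\theta_A}{dz}=-\frac1{\pi(\Ai^2+\Bi^2)},\qquad
\frac{d\theta_B}{dz}=-\frac z{\pi\big((\Ai')^2+(\Bi')^2\big)}.
\]
Hence the equations $\pi T_{\nu_A}=\theta_A$ and $\pi T_{\nu_B}=\theta_B$, in the variable $s$, define measures of mass $1/6$.

Take the branch of $\log\cA$ which vanishes at infinity. It is $O(1/|y|)$ at infinity, has logarithmic growth at zero, and has imaginary part $\pm\theta_A$ on the two sides of the cut. By Cauchy's formula on the slit plane and Fubini's theorem,
\[
\log\cA(y)=-\frac1\pi\int_0^\infty\frac{\theta_A\,ds}{s+y}=-\int\log(1+\sigma/y)\,d\nu_A(\sigma).
\]
So $\cA=1/G_{\nu_A}$, and in the same way $\cB=G_{\nu_B}$. This proves a) and the identities for $A$ and $B$. Comparing with (\ref{eq_first}), we find
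\begin{equation}\label{eq_moments}
\int\sigma\,d\nu_A=\tfrac5{36},\quad\int\sigma^2d\nu_A=\tfrac5{18},\quad
\int\sigma\,d\nu_B=\tfrac7{36},\quad\int\sigma^2d\nu_B=\tfrac7{18}.
\end{equation}

Let us prove b). Since $ds/dz=2z^{1/2}$, by (\ref{eq_bdry}) and (\ref{eq_cut}) we have
\[
\rho(s)=\frac1{2\pi^2z^{1/2}\big(\Ai(z)^2+\Bi(z)^2\big)}=\frac1{2\pi}\,e^{-s+2U_{\nu_A}(s)}.
\]
The function $\Ai^2+\Bi^2$ has a positive derivative at $0$, and it is convex on $[0,\infty)$ by the Airy equation. Hence $\rho$ decreases. By (\ref{eq_moments}), for $s\ge1$ we have
$6\int(s-\sigma)^2d\nu_A=s^2-\frac53s+\frac53\le s^2$. So $U_{\nu_A}(s)\le0$ by (\ref{eq_jensen}), which gives b).

Finally, by (\ref{eq_cut}), we have $\im\cA(-s+i0)=\frac12e^{-s}\cA(s)$. Therefore
\[
\theta_A\ge\sin\theta_A=\tfrac12e^{-s}\cA(s)\,e^{U_{\nu_A}(s)}.
\]
As $\log(1+x)\le x$, we have $\cA(s)\ge\exp(-\frac5{36s})$, and c) follows.
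\end{proof}

For $a\ge1$, we denote by $\nu^{(a)}$ the image of $\nu$ under $\sigma\mapsto\sigma/a$. Then $G_{\nu^{(a)}}(y)=G_\nu(ay)$ and $\widehat G_{\nu^{(a)}}(\tau)=\widehat G_\nu(\tau/a)$. We put
\[
\nu_F:=\sum_{i=1}^n\big(a_i\nu_A-\nu_A^{(a_i)}\big),\qquad \nu_R:=\nu_A+\nu_B.
\]
The density of $\nu_F$ is $\sum a_i(\rho(\sigma)-\rho(a_i\sigma))$. It is \emph{nonnegative}, because $\rho$ decreases and $a_i\ge1$. By construction,
\begin{equation}\label{eq_nuF}
F=\widehat G_{\nu_F},\qquad R=\widehat G_{\nu_R},\qquad
\int\sigma^jd\nu_F=k_j\int\sigma^jd\nu_A\quad\text{for }j\ge0.
\end{equation}
For the rest of Section 3, we fix any $a\ge1$ and put
\begin{equation}\label{eq_nu}
\nu:=\begin{cases}\nu_F,&\text{if }g\not\equiv1\pmod3,\\ \nu_F+\nu_R^{(a)},&\text{if }g\equiv1\pmod 3.\end{cases}
\end{equation}
Since $|\nu_F|=(g-1)/3$ and $|\nu_R|=1/3$, we have the table
\begin{equation}\label{eq_table}
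\begin{array}{c|ccc}
g&3q&3q+1&3q+2\\ \hline
k_0&6q-2&6q&6q+2\\
d-|\nu_F|&4/3&1&2/3\\
d-|\nu|&4/3&2/3&2/3
\end{array}
\end{equation}
In all cases $d>|\nu|$. This gives the following dispersion relation, of the kind used by Bender--Wu \cite{BW} for divergent series.

\begin{prop}\label{prop_disp}
We have
\[
[\tau^d]\widehat G_\nu=-\frac1\pi\int_0^\infty s^{q}\,e^{U_\nu(s)}\sin\big(\pi T_\nu(s)\big)\,ds.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem_airy}a), the function $G_\nu$ is continuous up to both sides of the cut, has the uniform expansion $\widehat G_\nu(-1/y)$ at infinity, and is $O(|y|^{-|\nu|})$ at zero. We integrate $y^{d-1}G_\nu(y)$ over the boundary of an annulus slit along the negative axis, and let the radii tend to $0$ and $\infty$.

The integral over the small circle tends to zero, as $d>|\nu|$. The integral over the large circle tends to $2\pi i(-1)^d[\tau^d]\widehat G_\nu$. The two sides of the cut contribute $2i(-1)^{d-1}\int s^{d-1}\im G_\nu(-s+i0)\,ds$. The sum is zero by Cauchy's theorem, and we conclude by (\ref{eq_bdry}).
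\end{proof}

\subsection{Proof of Theorem \ref{thm_van}}

We suppose that $g\ge30$, so that $q\ge10$. We will show that
\begin{equation}\label{eq_goal}
I:=\int_0^\infty s^{q}\,e^{U_\nu(s)}\sin\big(\pi T_\nu(s)\big)\,ds>0.
\end{equation}
In Step 1, we show that the integrand is nonnegative for $s\ge s_0:=(q+2)/3$. In Step 2, we bound the integral over $(0,s_0]$. In Step 3, we show that the interval $[q,3q/2]$ contributes more.

\medskip
\textbf{Step 1.} We have
\[
T_{\nu_F}(s)=\sum_i\Big((a_i-1)T_{\nu_A}(s)+\int_s^{a_is}\rho(\sigma)\,d\sigma\Big).
\]
By Lemma \ref{lem_airy}b), for $s\ge1$ we have $T_{\nu_A}(s)\le e^{-s}/(2\pi)$, and the last integral is at most $(a_i-1)se^{-s}/(2\pi)$. By (\ref{eq_moments}), the second moment of $\nu_R^{(a)}$ is at most $2/3$. Hence, for $s\ge1$,
\begin{equation}\label{eq_tail}
k_0T_{\nu_A}(s)\le T_\nu(s)\le\frac{(6q+2)(1+s)}{2\pi}\,e^{-s}+\frac2{3s^2}.
\end{equation}
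Both for $s=s_0$ and for $s=q$, the right-hand side is a decreasing function of $q\ge10$. Evaluating it at $q=10$, we obtain
\begin{equation}\label{eq_tail2}
T_\nu(s_0)\le\frac{155}{\pi}e^{-4}+\frac1{24}<0.95,\qquad
T_\nu(q)\le\frac{341}\pi e^{-10}+\frac1{150}<0.012.
\end{equation}
Since $T_\nu$ is nonincreasing, $\sin(\pi T_\nu(s))\ge0$ for $s\ge s_0$.

\medskip
\textbf{Step 2.} Let $0<s\le s_0$. By (\ref{eq_moments}) and (\ref{eq_nuF}), we have
\[
\frac1{|\nu_F|}\int(s-\sigma)^2d\nu_F=\sum_i\frac{a_i-1}{k_0}\,Q(s,1/a_i),
\]
where $Q(s,x):=s^2-\frac53(1+x)s+\frac53(1+x+x^2)$. The weights $(a_i-1)/k_0$ are nonnegative and have sum $1$. The function $Q$ is convex in each variable, so its maximum on $[0,s_0]\times[0,1]$ is attained at a corner. The values at the corners are
\[
\tfrac53,\qquad 5,\qquad s_0^2-\tfrac53s_0+\tfrac53,\qquad s_0^2-\tfrac{10}3s_0+5.
\]
As $s_0\ge4$, each of them is at most $(s_0-\frac23)^2=(q/3)^2$. In the same way,
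\[
3\int(s-\sigma)^2d\nu_R^{(a)}=s^2-2s/a+2/a^2\le s_0^2.
\]
Applying (\ref{eq_jensen}) to each summand of (\ref{eq_nu}), we get
$e^{U_\nu(s)}\le s^{-|\nu|}(q/3)^{|\nu_F|}s_0^{|\nu|-|\nu_F|}$. Since $s_0\le\frac65\cdot\frac q3$, the table (\ref{eq_table}) gives
\begin{equation}\label{eq_osc}
\int_0^{s_0}s^qe^{U_\nu(s)}ds\le\frac{(6/5)^{d-|\nu_F|}}{d-|\nu|}\Big(\frac q3\Big)^d\le1.8\,\Big(\frac q3\Big)^d=0.6\,q\,\Big(\frac q3\Big)^q.
\end{equation}

\medskip
\textbf{Step 3.} Let $J:=[q,3q/2]\subset[s_0,\infty)$. By (\ref{eq_tail2}), we have $\sin(\pi T_\nu)\ge0.99\,\pi T_\nu$ on $J$. By (\ref{eq_tail}), Lemma \ref{lem_airy}c) and the inequality $k_0\ge5.8\,q$, we deduce that for $s\in J$,
\[
\sin\big(\pi T_\nu(s)\big)\ge0.99\cdot2.9\,q\,e^{-1/72}\,e^{-s+U_{\nu_A}(s)}\ge2.8\,q\,e^{-s+U_{\nu_A}(s)}.
\]
Put $\nu':=\nu+\nu_A$, and denote by $\langle\cdot\rangle$ the average over $J$. By Jensen's inequality,
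\begin{equation}\label{eq_main1}
\int_Js^qe^{U_\nu}\sin(\pi T_\nu)\,ds\ge1.4\,q^2\exp\big(\langle q\log s-s\rangle+\langle U_{\nu'}\rangle\big).
\end{equation}
The average of $\log u$ over $[1,3/2]$ is $3\log\frac32-1=0.216\ldots$, so
\begin{equation}\label{eq_main2}
\langle q\log s-s\rangle\ge q(\log q+0.21-1.25)\ge q\log(q/3).
\end{equation}
By Fubini's theorem, $\langle U_{\nu'}\rangle=\int\phi(\sigma/q)\,d\nu'(\sigma)$, where
\[
\phi(x):=2\int_1^{3/2}\log|1-x/u|\,du.
\]
We claim that
\begin{equation}\label{eq_phi}
\phi(x)\ge-x-2x^2\qquad\text{for }x\ge0.
\end{equation}
Indeed, the average of $\log|u-x|$ over $[1,3/2]$ is smallest for $x=5/4$, where it equals $-\log4-1$. So $\phi\ge-2.61$ everywhere, which proves (\ref{eq_phi}) for $x\ge1$. On $[0,1]$, the function $-\phi$ is a power series with nonnegative coefficients and no constant term. Its linear coefficient is $2\log\frac32\in(0.8,1)$, and the sum of all its coefficients is $-\phi(1)\le2.61$. This proves (\ref{eq_phi}) for $x\le1$.

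By (\ref{eq_kj}), (\ref{eq_moments}), (\ref{eq_nuF}) and (\ref{eq_table}), in each of the three cases we have
\[
\int\sigma\,d\nu'\le\tfrac53q+0.7,\qquad\int\sigma^2d\nu'\le5q+2.
\]
As $q\ge10$, we get $\langle U_{\nu'}\rangle\ge-(\frac53+0.07)-2\cdot0.52>-2.8$. Since $e^{-2.8}>0.06$, the inequalities (\ref{eq_main1}) and (\ref{eq_main2}) give
\begin{equation}\label{eq_main3}
\int_Js^qe^{U_\nu}\sin(\pi T_\nu)\,ds\ge0.84\,q\,\Big(\frac q3\Big)^q.
\end{equation}

Now (\ref{eq_goal}) follows from Step 1, (\ref{eq_osc}) and (\ref{eq_main3}). By Proposition \ref{prop_disp} and (\ref{eq_nuF}), we have $[\tau^d]F<0$ if $g\not\equiv1\pmod 3$. If $g\equiv1\pmod3$, we have $[\tau^d](F(\tau)R(\tau/a))<0$ for every $a\ge1$. The numbers $a_i-1$ are nonnegative and not all zero, so in both cases the coefficient of $h^d$ in Lemma \ref{lem_red} is negative. Hence $h^d=0$. \qed

\section{Strata with poles: a proof of Theorem \ref{thm_counter}}

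In this section, following the construction of \cite[\S\S2, 3]{CL}, we realize the stratum with unlabeled zeros as an open subset of a projective bundle. Then we show that the classes of the removed divisors do not span $\eta$.

Put $r:=(2\ell+1)(\ell-1)$ and $s:=(2\ell-1)(\ell+1)=r+2\ell$. On $\M_{2,r}$, we have $\kappa_1=0$ by Theorem \ref{thm_FZ}a). The classes $\psi_1,\dots,\psi_r$ are linearly independent. Indeed, restrict a relation between them to the configuration space of a fixed curve $C$. We obtain a relation in $H^2(C^r,\QQ)$ between the pullbacks of $K_C$ and the diagonals. The K\"unneth components in $H^1\otimes H^1$ show that no diagonal occurs in it, and then the relation is trivial.

The line bundle $L:=\omega_\pi^{\ell}(\Sigma_1+\dots+\Sigma_r)$ has degree $s\ge9$ on the fibers, so it is relatively very ample and has no higher cohomology on them. Let $P\to\M_{2,r}$ be the bundle of lines in $\pi_*L$, and let $\eta:=c_1(\mathcal O_P(-1))$. The sections of $L$ which vanish at $p_i$ form an irreducible divisor $W_i\subset P$, of class
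\[
[W_i]=(\ell-1)\psi_i-\eta.
\]
Let $\Delta\subset P$ be the locus of sections with a multiple zero. The pairs formed by a section and a multiple zero of it make up a projective bundle over the universal curve of $\M_{2,r}$, which maps finitely onto $\Delta$. Hence $\Delta$ is an irreducible divisor. In the universal curve over $P$, these pairs are cut out transversally by a section of $J^1_\pi L\otimes\mathcal O_P(1)$, where $J_\pi^1L$ is the rank two bundle of relative $1$-jets. So a positive multiple of $[\Delta]$ equals
\[
\pi_*\big((c_1(L)-\eta)(c_1(L)+K-\eta)\big)=\ell(\ell+1)\kappa_1+2\ell\sum_i\psi_i-2(s+1)\eta.
\]
Since $\kappa_1=0$ and $s+1=\ell r/(\ell-1)$, the right-hand side is $\frac{2\ell}{\ell-1}\sum_i[W_i]$.

Let $U$ be the complement of $\Delta\cup W_1\cup\dots\cup W_r$ in $P$, and suppose that $\eta|_U=0$. By excision and the computation above, $\eta=\sum c_i[W_i]$ on $P$ for some $c_i\in\QQ$. Restriction to a fiber of $P$ gives $\sum c_i=-1$. It follows that $\sum c_i\psi_i=0$ on $\M_{2,r}$, so all $c_i$ vanish. This is a contradiction, and hence $\eta|_U\ne0$.

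Labeling the zeros identifies $\Str$ with a finite \'etale cover of $U$, on which $\mathcal O_P(-1)$ becomes $\mathcal L$. Pullback under such a cover is injective on rational Chow groups. \qed

\section{Complete subvarieties: a proof of Theorem \ref{thm_dim}}

In Section 5.1, we translate the existence of a complete subvariety into inequalities between the coefficients of a power series. In Section 5.2, we show that these inequalities cannot all hold up to degree $14\sqrt g$.

\subsection{Inequalities between the Chern classes of the Hodge bundle}

Let $Z\subset\Str$ be a complete irreducible subvariety of dimension $N\ge1$. By adding a level structure and resolving singularities, we obtain a smooth projective variety $Y$ of dimension $N$, which maps onto $Z$ and carries the corresponding family of pointed curves.

By Lemma \ref{lem_taut} and Theorem \ref{thm_pos}b), the class $h$ on $Y$ is pulled back from an ample class on $Z$. So its powers are represented by effective $\QQ$-cycles, and $\int_Yh^N>0$. Since $a_i\psi_i=h$ and $\psi_i$ is nef, all $a_i$ are positive.

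\begin{lem}\label{lem_k}
We have $N\le g-1$, and $k_j\ge2$ for $0\le j\le N-1$.
\end{lem}

\begin{proof}
By Diaz \cite{Diaz}, complete subvarieties of $\M_g$ have dimension at most $g-2$. A complete subvariety of the configuration space of a fixed curve $C$ maps finitely to $C$ by the first marked point, because $C$ minus a point is affine. Hence $N\le g-1$.

Since $K$ is nef, $\int_Y\kappa_N\ge0$, so $k_N\ge0$. By concavity, $k_j\ge(1-j/N)k_0\ge k_0/N\ge2$ for $0\le j\le N-1$.
\end{proof}

For odd $j$, we put $\beta_j:=\zeta(j+1)(j-1)!\,k_j/\pi$. We define real numbers $\gamma_p$ by
\begin{equation}\label{eq_gamma}
\Phi(t):=\sum_{p\ge0}\gamma_pt^p=\exp\Big(\sum_{j\text{ odd}}(-1)^{(j-1)/2}\beta_jt^j\Big).
\end{equation}

\begin{prop}\label{prop_ineq}
a) For $p,r\ge0$ with $p+r\le N$, we have $0\le\gamma_{p+r}\le\gamma_p\gamma_r$.

b) For odd $j\le N-1$, we have $(j/e)^j\le j^2\max_{0\le p\le j}\gamma_p\gamma_{j-p}$.
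\end{prop}

\begin{proof}
By (\ref{eq_mumford}) and Lemma \ref{lem_taut}, we have $c_p(\EE)=\gamma_p(h/2\pi)^p$ in $H^{2p}(Y,\mathbb R)$. We apply Theorem \ref{thm_pos}c), d) to effective cycles representing powers of $h$. For $p\ge r\ge0$ and $p+r\le N$, this gives $\gamma_p\gamma_r\ge\gamma_{p+1}\gamma_{r-1}$, where $\gamma_{-1}:=0$. Iterating this inequality, we obtain a).

The exponent in (\ref{eq_gamma}) is odd in $t$, so $\Phi(t)^{-1}=\Phi(-t)$. Taking the coefficient of $t^j$ in $t(\log\Phi)'(t)=t\Phi'(t)\Phi(-t)$ and using a), we get
\[
j\beta_j\le\sum_{p=1}^jp\,\gamma_p\gamma_{j-p}.
\]
By Lemma \ref{lem_k} and Stirling's inequality, $j\beta_j\ge\frac2\pi\,j!\ge(j/e)^j$. This proves b).
\end{proof}

\subsection{Proof of Theorem \ref{thm_dim}}

Suppose that $N\ge14\sqrt g$. Then $g\ge198$ by Lemma \ref{lem_k}. We put
\[
w:=\frac\pi3k_0=\frac{2\pi}3(g-1)>400,\qquad b:=\lfloor\sqrt w\rfloor\ge20.
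\]
Note that $\sqrt w<1.45\sqrt g$. In Step 1, we estimate $\gamma_p$ directly for $p\le b$. In Step 2, we extend this estimate to all $p\le N$ by positivity. In Step 3, we contradict Proposition \ref{prop_ineq}b).

\medskip
\textbf{Step 1.} By Lemma \ref{lem_k} and (\ref{eq_kj}), we have $0<\beta_1\le w$. For odd $i$ with $3\le i\le b$, we have
\[
0<\beta_i\le\frac{\zeta(4)}\pi\cdot\frac43\,i!\,k_0=\frac{2\pi^2}{45}\,i!\,w\le\frac12\,i!\,w.
\]
Let $1\le p\le b$ and $u:=p/w\le w^{-1/2}$. Since $bu\le1$, the numbers $i!\,u^i$ are nonincreasing for $i\le b$. Hence
\[
\sum_{\substack{3\le i\le p\\ i\text{ odd}}}\beta_iu^i\le\frac w2\Big(6u^3+\frac b2\cdot120u^5\Big)\le\frac3{\sqrt w}+\frac{30}w<\frac14.
\]
The number $\gamma_p$ depends only on the $\beta_i$ with $i\le p$. Replacing all the signs in (\ref{eq_gamma}) by plus, we obtain
\begin{equation}\label{eq_small}
\gamma_p\le u^{-p}\exp\big(wu+\tfrac14\big)=e^{1/4}\Big(\frac{ew}p\Big)^p.
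\end{equation}

\medskip
\textbf{Step 2.} Put $v:=ew/b$. By (\ref{eq_small}), we have $\gamma_b\le e^{1/4}v^b$. Since $(b/p)^p\le e^{b/e}$, we also have $\gamma_p\le e^{1/4+b/e}v^p$ for $0\le p\le b$. For arbitrary $p\le N$, we divide $p$ by $b$ with remainder and apply Proposition \ref{prop_ineq}a). This gives
\begin{equation}\label{eq_all}
0\le\gamma_p\le v^p\exp\Big(\frac p{4b}+\frac14+\frac be\Big).
\end{equation}

\medskip
\textbf{Step 3.} Let $j$ be the least odd integer with $j\ge9.3\sqrt w$. Then
\[
186\le j<13.5\sqrt g+2\le N-1.
\]
We insert (\ref{eq_all}) into Proposition \ref{prop_ineq}b), take logarithms and divide by $j$. We obtain
\[
\log\frac{jb}{e^2w}\le\frac1{4b}+\frac{2b}{ej}+\frac{1/2+2\log j}j.
\]
As $b\ge\frac{20}{21}\sqrt w$, the left-hand side is at least $\log(9.3\cdot\frac{20}{21})-2>0.18$. The right-hand side is at most $0.0125+0.08+0.06<0.16$. This contradiction finishes the proof. \qed

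\end{document}
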